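# Complete screening of a single-wave-vector cavity interaction in a Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cavity field couples the atoms of a Fermi gas through an infinite-range interaction that transfers one fixed momentum. For repulsive coupling $g$, a recent mean-field theory, put forward as exact in the thermodynamic limit, predicts a deformed Fermi surface and pairing below $T_c\simeq g/4$. Here we solve the same Hamiltonian in that limit without approximation, for ring and standing-wave cavities, and prove that the interaction is completely screened. At every $T>0$, the correlation functions of any finite set of fermion modes converge to those of an explicit ideal gas. There is no pairing or exciton order at any $T\ge0$, and in a ring cavity the Fermi surface stays circular. The interaction instead produces a sharp collective mode, whose frequency grows as the square root of the atom number. Its zero-point energy is the leading correction to the grand potential, which we determine up to a remainder of order one at $T>0$.

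---

*Introduction* — Light confined in a cavity lets the atoms of an ultracold Fermi gas exchange a single wave vector $\mathbf Q$, which can be as large as the Fermi momentum [1]. Attractive coupling leads to a superradiant density wave [2,3]. The repulsive side was treated recently by Frank, Pini, Lang and Piazza [4], who decoupled the interaction in the pairing and exchange channels. They found an anisotropic Fermi surface (FS), Cooper and pair-density-wave order below $T_c\simeq g/4$, and a zero-temperature gap $g/2$. They took this decoupling to be exact in the thermodynamic limit because the interaction has infinite range.

The exactness of mean-field theory is established for couplings that scale as the inverse atom number $1/N$ [5]. Corrections in that regime can be expanded in $1/N$ [6]. A finite $T_c\simeq g/4$, however, requires $g$ to stay fixed. Each particle-hole bubble in the direct channel then carries a factor of order $gN/\varepsilon_F$, even when there is no density wave.

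Earlier work suggests that such a coupling is screened. This is the plasmon picture of Bohm and Pines [7], which has also been applied to classical particles with a repulsive cosine interaction [8]. For fermions, the random-phase approximation has been proved at high density with mean-field scaling [9]. The closest rigorous work is that of Fournais, Ruba and Solovej [10], who estimate the ground-state energy at stronger repulsion. In Refs. [9,10] the potential is fixed while $k_F\to\infty$, so they do not cover $Q\sim k_F$.

In this work we solve the repulsive model of Ref. [4] for every $g>0$ and $Q>0$. We obtain its thermodynamics, its fermionic correlation functions and its density response, with error bounds. The solution replaces the repulsive half of the mean-field phase diagram by a single normal phase.

*Model* — We consider spin-polarized fermions in a square of side $L$, with $\xi_{\mathbf k}=k^2/2m-\varepsilon_F$, $\varepsilon_F>0$ and $\hbar=k_B=1$. The ring-cavity Hamiltonian of Ref. [4] is

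$$
H=\sum_{\mathbf k}\xi_{\mathbf k}c^\dagger_{\mathbf k}c_{\mathbf k}+\frac g2\sum_{\mathbf p,\mathbf k,s=\pm1}c^\dagger_{\mathbf p+s\mathbf Q}c^\dagger_{\mathbf k-s\mathbf Q}c_{\mathbf k}c_{\mathbf p}.\tag{1}
$$

We take $\mathbf Q$ along $x$, with $QL/2\pi$ an integer. The boundary conditions are periodic in $x$ and antiperiodic in $y$. With $\theta_j=Qx_j$ and $\rho=\sum_je^{i\theta_j}$, Eq. (1) is identically

$$
H=H_0+g\rho^\dagger\rho,\qquad H_0=\sum_{\mathbf k}(\xi_{\mathbf k}-g)\,c^\dagger_{\mathbf k}c_{\mathbf k}.\tag{2}
$$

We work in the grand-canonical ensemble at temperature $T=1/\beta$. The grand potentials of $H$ and $H_0$ are $\Omega$ and $\Omega_0$, and the corresponding averages are $\langle\cdot\rangle$ and $\langle\cdot\rangle_0$. We set

$$
N=\langle\hat N\rangle_0,\qquad E_R=\frac{Q^2}{2m},\qquad \omega_{\rm pl}=\sqrt{2gE_RN}.
$$

The symbols $O(\cdot)$ and $\lesssim$ refer to $L\to\infty$ with all other parameters fixed. Ground-state quantities are limits $T\to0$ at fixed $L$.

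*Exact analysis* — The interaction moves an atom only within a *chain* of momenta $\{\mathbf k+l\mathbf Q:\ l\in\mathbb Z\}$, so the atom number of each chain is conserved. Inversion pairs each chain with a different one, its mirror image. We show in the End Matter (EM) that mirror chains have complex-conjugate auxiliary-field determinants. The model therefore has no sign problem, and the static susceptibility $m_0$ of $\sum_j\cos\theta_j$ is at most $1/2g$.

Sum rules fix the second and fourth moments, $m_2$ and $m_4$, of the same response. Together with the Cauchy–Schwarz inequality, this gives

$$
2g\,m_2\le\frac{m_2}{m_0}\le\frac{m_4}{m_2}.\tag{3}
$$

Both ends of Eq. (3) turn out to equal $\omega_{\rm pl}^2$ to leading order. The density spectrum must then collapse onto one frequency, and the auxiliary field felt by any one atom averages out. The Supplemental Material (SM) turns this into proofs of the following results.

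*Results* — For every $L$, $T\ge0$ and $g>0$,

$$
0\le\Omega-\Omega_0\le\omega_{\rm pl}+\frac{2T^2}{E_R}.\tag{4}
$$

The grand potential per atom thus converges to that of the ideal gas $H_0$. The upper bound is asymptotically attained:

$$
\Omega=\Omega_0+\omega_{\rm pl}+\begin{cases}O(1),&T>0,\\ O(N^{5/12}),&T=0.\end{cases}\tag{5}
$$

The fermions also become free mode by mode. Let $T>0$, and let $O_1,\dots,O_r$ be operators of norm at most one built from a fixed number of modes $c_{\mathbf k},c^\dagger_{\mathbf k}$. For fixed imaginary times $0<\tau_1<\dots<\tau_r<\beta$,

$$
\langle O_r(\tau_r)\cdots O_1(\tau_1)\rangle=\langle O_r(\tau_r)\cdots O_1(\tau_1)\rangle_0+O(N^{-1/4}).\tag{6}
$$

The error is uniform in the momenta. Equation (6) therefore holds also at the hot spots, the FS points connected by $\mathbf Q$, where Ref. [4] locates the instability. In particular, the momentum distribution and the spectral function obey

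$$
\langle n_{\mathbf k}\rangle=n_F(\xi_{\mathbf k}-g)+O(N^{-1/4}),\qquad \mathcal A_{\mathbf k}(\omega)\to\delta(\omega-\xi_{\mathbf k}+g),\tag{7}
$$

where the second limit is weak convergence. The FS is a circle and has no gap. The anisotropic exchange shift $-g\sum_s\langle n_{\mathbf k+s\mathbf Q}\rangle$ of Ref. [4] is replaced by the constant $-g$, which is the Coulomb-hole energy [11] of a fully screened interaction. At fixed density this constant has no effect.

Equation (6) also shows that the pair susceptibility of $c_{-\mathbf k}c_{\mathbf k}$ tends to its free value, which is at most $1/4T$. Nothing happens at $T=g/4$. In the ground state, the momentum distribution differs from the Fermi step $n^0_{\mathbf k}$ of $H_0$ by

$$
\sum_{\mathbf k}|\xi_{\mathbf k}-g|\,\big|\langle n_{\mathbf k}\rangle-n^0_{\mathbf k}\big|\le\omega_{\rm pl},\tag{8}
$$

which excludes a deformation of finite area.

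A symmetric Gibbs state can hide a broken symmetry, so we also add a source $\eta R$. Here $R$ is any Hermitian fermion bilinear whose squared coefficients sum to $O(N)$ and each of whose terms changes the atom number of some chain. This includes all the Cooper, pair-density-wave and exciton orders of Ref. [4], in any superposition. For every $T\ge0$,

$$
\lim_{\eta\to0^+}\ \limsup_{L\to\infty}\ \frac{|\langle R\rangle_\eta|}{N}=0.\tag{9}
$$

The interaction does change the density response at $\mathbf Q$. Let $d\varphi(\omega)\propto\omega\,\mathrm{Im}\chi(\omega)\,d\omega$ be its $f$-sum-rule weight, normalized to one. For $T>0$,

$$
\int(\omega-\omega_{\rm pl})^2d\varphi=O(N^{1/2}),\qquad
S(\mathbf Q)\equiv\frac{\langle\rho^\dagger\rho\rangle}{N}=\sqrt{\frac{E_R}{2gN}}\,\big[1+O(N^{-1/4})\big].\tag{10}
$$

The weight sits in one line, of relative width $O(N^{-1/4})$. The term $\omega_{\rm pl}$ in Eq. (5) is the zero-point energy of its two quadratures. Mean-field theory keeps $S(\mathbf Q)$ of order one, and so pays an extensive energy $gNS(\mathbf Q)$ that the true state avoids.

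*Standing-wave cavity* — Here the two momentum transfers in Eq. (1) have independent signs [4], which gives

$$
H=H_0+2g\Big(\sum_j\cos\theta_j\Big)^2,\qquad H_0=\sum_j\Big(\frac{\mathbf p_j^2}{2m}-\varepsilon_F-2g\cos^2\theta_j\Big).\tag{11}
$$

The reference gas now moves in a static lattice. There is one collective mode, with $\omega_{\rm pl}^2=8gE_R\langle\sum_j\sin^2\theta_j\rangle_0$. Equation (5) holds with $\omega_{\rm pl}/2$ in place of $\omega_{\rm pl}$. Equations (6) and (9) and the first part of Eq. (10) are unchanged. The FS is that of noninteracting Bloch fermions, and pairing is again absent.

*Experimental parameters* — The following numbers are leading-order estimates. Reference [4] considers $g/h\approx2$ kHz and $\varepsilon_F/h\approx10$ kHz, at a detuning near the cavity linewidth of $77$ kHz. With $Q=1.2k_F$, this gives $\omega_{\rm pl}/h\approx7.6\sqrt N$ kHz, which reaches the detuning already at $N\approx100$. For larger clouds the cavity cannot follow the mode, and the instantaneous Hamiltonian (1) is no longer a reliable description.

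A test of Eq. (10) is better made at weak coupling and large detuning. For example, $g/h=10$ Hz and $N=10^5$ give $\omega_{\rm pl}/h\approx170$ kHz. The signature is a Bragg resonance whose frequency scales as $\sqrt{gN}$.

*Conclusions* — A Fermi gas screens a repulsive single-wave-vector interaction completely. In the thermodynamic limit it consists of free fermions and one collective oscillator per cavity quadrature. The superfluid phase and the exchange deformation of the FS found in Ref. [4] result from the mean-field decoupling and are not properties of the Hamiltonian. Our proofs do not cover attractive coupling, contact interactions, or photon retardation and loss. The mode-by-mode statement (6) is proved only for $T>0$.

## End Matter

*Common form of the two cavities* — Both Hamiltonians read

$$
H=H_0+G\sum_{a=1}^MC_a^2,\qquad C_a=\sum_jf_a(\theta_j).
$$

The ring has $M=2$, $G=g$ and $f=(\cos,\sin)$. The standing wave has $M=1$, $G=2g$ and $f=\cos$. We define

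$$
\pi_j=-i\partial_{\theta_j},\qquad \Pi=\sum_j\pi_j^2,\qquad D_{ab}=\sum_jf_a'(\theta_j)f_b'(\theta_j),\qquad D=\sum_aD_{aa}.
$$

Then $\langle D_{ab}\rangle_0=\mathcal D\,\delta_{ab}$, with $\mathcal D=N/2$ for the ring, and $\omega_{\rm pl}=2\sqrt{GE_R\mathcal D}$ in both cases. We study the family

$$
H(u,\lambda)=H_0+\lambda D+u\sum_aC_a^2,\qquad u>0,\quad\lambda\ge0,\tag{A1}
$$

in which $H_0$ is held fixed and $H=H(G,0)$. Averages now refer to Eq. (A1), and $T>0$ unless stated otherwise.

Each chain is invariant under $\pi_j$ and under functions of $\theta_j$. The EM and Secs. II and III of the SM therefore also hold if a fixed number of mirror pairs of chains is deleted from the model.

*Positivity and screening* — Divide $[0,\beta]$ into slices. On a slice of length $\epsilon$, write $e^{-\epsilon uC_a^2}=\mathbb E\,e^{-i\zeta C_a}$, where $\zeta$ is a centered real Gaussian variable of variance $2u\epsilon$. Let $A_a(\tau)$ be the sum of these variables up to time $\tau$. Let $U_A(t,s)$ be the time-ordered product, from $s$ to $t$, of the factors $e^{-\epsilon(H_0+\lambda D)}$ and $e^{-i\zeta\cdot C}$. Then

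$$
\mathrm{Tr}\,e^{-\beta H(u,\lambda)}=\lim\mathbb E\,\mathrm{Tr}\,U_A(\beta,0),\qquad \mathrm{Tr}\,U_A(\beta,0)=\prod_c\det(1+v_c),
$$

where $v_c$ is the one-particle propagator on chain $c$. The slices are always refined first, at fixed $L$. At fixed atom number $C_a$ is bounded, so the Trotter product converges in trace norm [12]. Hölder's inequality dominates the sum over atom numbers.

Let $\Theta$ be complex conjugation in position space followed by $\theta\to\theta+\pi$. This antiunitary map sends chain $c$ to its mirror image $\bar c$, and $\bar c\ne c$ because $k_y\ne0$. It commutes with the one-body part of Eq. (A1). It reverses the signs of both $i$ and $f_a$, so it also commutes with $e^{-i\zeta\cdot f}$. Hence $v_{\bar c}=\Theta v_c\Theta^{-1}$, and

$$
\mathrm{Tr}\,U_A(\beta,0)=\prod_{\{c,\bar c\}}|\det(1+v_c)|^2\ge0.
$$

This is an instance of the antiunitary criterion for the absence of a sign problem [13]. The Gaussian weight multiplied by this trace defines, after normalization, a probability measure $P$.

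Its covariance follows from

$$
\mathbb E\,\zeta e^{-i\zeta C}=-2iu\epsilon C\,e^{-\epsilon uC^2},\qquad \mathbb E\,\zeta^2e^{-i\zeta C}=(2u\epsilon-4u^2\epsilon^2C^2)\,e^{-\epsilon uC^2}.
$$

Set $\nu_n=2\pi nT$ and $\chi_a(\nu_n)=\int_0^\beta e^{i\nu_n\tau}\langle C_a(\tau)C_a\rangle d\tau$. Parseval's identity gives

$$
\lim\mathbb E_P[A_a(t)-A_a(s)]^2=2uT\sum_n\Big|\int_s^te^{i\nu_n\tau}d\tau\Big|^2\,[1-2u\chi_a(\nu_n)].\tag{A2}
$$

For $t-s=\beta$ only $n=0$ contributes. The left side is nonnegative, so

$$
\chi_a(0)\le\frac1{2u}.\tag{A3}
$$

Bounds of this type are known as Gaussian domination [14,15].

*Sum rules* — Let $E_i$ and $\varrho_i$ be the energies and Boltzmann weights. Define the positive measure

$$
\sigma(d\omega)=\sum_{i,j}|\langle i|C_a|j\rangle|^2\,\frac{\varrho_i-\varrho_j}{E_j-E_i}\,\delta(\omega-|E_i-E_j|)\,d\omega,
$$

with the quotient read as $\beta\varrho_i$ when $E_i=E_j$. Its moments are $m_l=\int\omega^l\sigma$, and we suppress the index $a$. Then $m_0=\chi_a(0)$, and

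$$
\chi_a(\nu_n)=\int\frac{\omega^2}{\omega^2+\nu_n^2}\,\sigma\quad(n\neq0),\qquad \langle C_a^2\rangle=\int\frac\omega2\coth\frac{\beta\omega}2\,\sigma.\tag{A4}
$$

We have $i[H(u,\lambda),C_a]=2E_RX_a$, with $X_a=\frac12\sum_j\{f_a'(\theta_j),\pi_j\}$. The $f$-sum rule and Puff's sum rule [16] are $m_2=\langle[C_a,[H(u,\lambda),C_a]]\rangle$ and $m_4=4E_R^2\langle[X_a,[H(u,\lambda),X_a]]\rangle$.

For a function $V$ of the positions, $[X_a,[V,X_a]]=\ell_a^2V$, where $\ell_a=\sum_jf_a'(\theta_j)\partial_{\theta_j}$. Since $\ell_aC_b=D_{ab}$, we have $\ell_a^2C_b^2=2D_{ab}^2+2C_b\,\ell_aD_{ab}$. Therefore

$$
m_2=2E_R\langle D_{aa}\rangle,\qquad m_4=8uE_R^2\sum_b\langle D_{ab}^2\rangle+r_a,\tag{A5}
$$

$$
|r_a|\lesssim\langle\Pi+\hat N\rangle+u\sum_b\langle C_b^2\rangle^{1/2}\langle\hat N^2\rangle^{1/2}.\tag{A6}
$$

The first term of Eq. (A6) bounds the double commutator with $H_0+\lambda D$, for bounded $\lambda$. That commutator is a one-body differential operator of second order with smooth periodic coefficients. The second term uses $|\ell_aD_{ab}|\lesssim\hat N$.

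## Supplemental Material

### I. Overview

Section II proves Eqs. (4), (5) and (8). Section III proves Eq. (10) and bounds the auxiliary field. Section IV uses that bound to prove Eqs. (6) and (7). Section V proves Eq. (9). Both cavities are treated together.

### II. The grand potential

#### A. Upper bound

The inequality $\Omega\ge\Omega_0$ follows from $H\ge H_0$. For the other direction we use $x\coth x\le\sqrt{1+x^2}$ in Eq. (A4), followed by Cauchy–Schwarz. This is a variant of the Falk–Bruch argument [14,17]. With Eqs. (A3) and (A5),

$$
\langle C_a^2\rangle\le\sqrt{m_0\,(T^2m_0+m_2/4)}\le\sqrt{\frac{T^2}{4u^2}+\frac{E_R\langle D_{aa}\rangle}{4u}}.
$$

Applying $\sqrt y\le(y+y_0)/(2\sqrt{y_0})$ with $y_0=E_R\mathcal D/4u$ gives

$$
\langle C_a^2\rangle\le\gamma(u)\big(\langle D_{aa}\rangle+\mathcal D\big)+\frac{T^2}{4u^{3/2}\sqrt{E_R\mathcal D}},\qquad\gamma(u)=\frac14\sqrt{\frac{E_R}{u\mathcal D}}.\tag{S1}
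$$

The unknown $\langle D_{aa}\rangle$ drops out if we integrate over the coupling along the path

$$
\lambda(u)=\int_u^G\gamma(u')\,du'=\frac12\sqrt{\frac{E_R}{\mathcal D}}\,\big(\sqrt G-\sqrt u\big).
$$

Let $\Phi(u)$ be the grand potential of $H(u,\lambda(u))$, so that $\Phi(G)=\Omega$. Then

$$
\Phi'(u)=\sum_a\big[\langle C_a^2\rangle-\gamma\langle D_{aa}\rangle\big]\le M\gamma\mathcal D+\frac{MT^2}{4u^{3/2}\sqrt{E_R\mathcal D}}.\tag{S2}
$$

In the ideal gas, translation by half a period gives $\langle C_a\rangle_0=0$, and Wick's theorem gives $\sum_a\langle C_a^2\rangle_0\le N$. Using its Gibbs state as a trial state,

$$
\Phi(u)\le\Omega_0+M\lambda(u)\mathcal D+uN.
$$

We use this bound for $u\le u_0\equiv T^2/(E_R\mathcal D)$, where $\lambda\mathcal D\le\omega_{\rm pl}/4$. If $u_0<G$, we integrate Eq. (S2) beyond $u_0$ and obtain

$$
\Phi(u)-\Omega_0\le2M\lambda(u_0)\mathcal D+u_0N+MT/2.
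$$

Here $2\lambda(u_0)\mathcal D=\omega_{\rm pl}/2-T$. In either case, for all $u\le G$,

$$
\Phi(u)-\Omega_0\le\delta\equiv\frac{M\omega_{\rm pl}}2+\frac{T^2N}{E_R\mathcal D}.\tag{S3}
$$

For the ring this is Eq. (4). At $T=0$ it implies $\langle H_0\rangle-\Omega_0\le\omega_{\rm pl}$, which is Eq. (8).

#### B. Estimates along the path

The one-body potential in $H_0$ lies between $-2g$ and $0$, so $N$ and $\langle\Pi\rangle_0$ are of order $L^2$. We also have $\mathcal D\gtrsim N$. For the standing wave this follows from $i[\pi_j,\sin\theta_j\cos\theta_j]=\cos2\theta_j$, which gives $N-2\mathcal D\le2\sqrt{\langle\Pi\rangle_0\mathcal D}$. Hence $\delta=O(\sqrt N)$.

Let $\Gamma$ be the Gibbs state at a point of the path, and $\Gamma_0$ that of $H_0$. We control $\Gamma$ through its relative entropy, as in Ref. [18]:

$$
T\,S(\Gamma|\Gamma_0)+\lambda\langle D\rangle+u\sum_a\langle C_a^2\rangle=\Phi(u)-\Omega_0\le\delta.\tag{S4}
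$$

All terms on the left are nonnegative. In particular, $\langle H_0\rangle-TS(\Gamma)\le\Omega_0+\delta$. The variational principle for the ideal gas $H_0-E_R\Pi/2$ gives $\langle H_0-E_R\Pi/2\rangle-TS(\Gamma)\ge-O(N)$. Subtracting the two yields $\langle\Pi\rangle=O(N)$.

Next let $Y=\sum_jy(\theta_j)$ with real $|y|\le1$, and write $\tilde Y=Y-\langle Y\rangle_0$. There is a constant $c$, uniform for bounded $T$, such that

$$
\ln\langle e^{s\tilde Y}\rangle_0\le cNs^2\qquad\text{for all real }s.\tag{S5}
$$

For $|s|\le1$, let $\hat n$ be the one-body density matrix of $\Gamma_0$. Then

$$
\ln\langle e^{sY}\rangle_0=\ln\det\!\big[1+\hat n^{1/2}(e^{sy}-1)\hat n^{1/2}\big]\le\mathrm{tr}\,\hat n(e^{sy}-1)\le s\langle Y\rangle_0+Ns^2.
$$

For $|s|>1$ we use $|Y|\le\hat N$. The quantity $\ln\langle e^{|s|\hat N}\rangle_0$ is at most $|s|$ times the atom number at chemical potential $\varepsilon_F+T|s|$. In two dimensions that number is $O(N|s|)$, which completes the proof of Eq. (S5).

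Averaging the exponential of Eq. (S5) over a Gaussian $s$ gives $\langle e^{\tilde Y^2/8cN}\rangle_0\le\sqrt2$. The variational principle and the Golden–Thompson inequality [19] give $\langle J\rangle\le S(\Gamma|\Gamma_0)+\ln\langle e^J\rangle_0$ for any $J\ge0$. Therefore

$$
\langle\tilde Y^2\rangle\lesssim N\,[1+S(\Gamma|\Gamma_0)]=O(N^{3/2}).\tag{S6}
$$

We apply this to $\hat N$ and to $D_{ab}$, and insert Eq. (S4) into Eq. (A6). Uniformly along the path,

$$
V_a\equiv\sum_b\big\langle(D_{ab}-\mathcal D\delta_{ab})^2\big\rangle=O(N^{3/2}),\qquad|r_a|\lesssim N+\sqrt u\,N^{5/4}.\tag{S7}
$$

#### C. Lower bound

For $y\ge0$ we have $y(y-1)^2(y+2)\ge0$, that is, $y\ge(3y^2-y^4)/2$. Put $y=\omega/w$ with $w=2\sqrt{uE_R\mathcal D}$. Equation (A4) gives

$$
\langle C_a^2\rangle\ge\frac{m_1}2\ge\frac{3m_2}{4w}-\frac{m_4}{4w^3}.
$$

We insert Eq. (A5), using $\gamma=E_R/2w$ and $\sum_b\langle D_{ab}^2\rangle=2\mathcal D\langle D_{aa}\rangle-\mathcal D^2+V_a$. The result is

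$$
\langle C_a^2\rangle\ge\gamma\big(\langle D_{aa}\rangle+\mathcal D\big)-\frac{\gamma V_a}{\mathcal D}-\frac{r_a}{4w^3}.\tag{S8}
$$

The leading term is the same as in Eq. (S1). Now integrate $\Phi'$ from $u_1=G/N$ to $G$, and write $\lambda_1=\lambda(u_1)=O(N^{-1/2})$. By Eq. (S7), the two error terms contribute $O(\lambda_1N^{1/2})=O(1)$ and

$$
\int_{u_1}^G\frac{N+\sqrt u\,N^{5/4}}{(uN)^{3/2}}\,du=O(1).
$$

Thus $\Omega\ge\Phi(u_1)+M\lambda_1\mathcal D-O(1)$.

At the starting point we drop the positive term $u_1\sum_aC_a^2$. Golden–Thompson and Eq. (S5) give

$$
\Phi(u_1)\ge\Omega_0-T\ln\langle e^{-\beta\lambda_1D}\rangle_0\ge\Omega_0+M\lambda_1\mathcal D-c\beta N\lambda_1^2.
$$

The last term is $O(1)$, and $2\lambda_1\mathcal D=\omega_{\rm pl}/2-O(1)$. Together with Eq. (S3), this proves $\Omega=\Omega_0+M\omega_{\rm pl}/2+O(1)$ for $T>0$.

#### D. Zero temperature

Only Eq. (S6) and the estimate of $\Phi(u_1)$ deteriorate as $T\to0$. To repair them we compare with the ideal gas $\Gamma_0'$ at an auxiliary temperature $T'$, where $T\le T'\le\varepsilon_F$. If $e_l$ are the one-particle energies of $H_0$, then

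$$
\Omega_0(T=0)-\Omega_0(T')=T'\sum_l\ln\big(1+e^{-|e_l|/T'}\big)\lesssim T'\big(N\sqrt{T'}+\sqrt N\big).\tag{S9}
$$

Indeed, for each level of the motion along $x$, the sum over $k_y$ is $O(1+L\sqrt{T'})$. Only $O(L)$ such levels are not exponentially suppressed.

Any state with $\langle H_0\rangle-TS(\Gamma)\le\Omega_0(T)+\delta$ therefore satisfies

$$
S(\Gamma|\Gamma_0')\lesssim\delta/T'+N\sqrt{T'}+\sqrt N.
$$

For $T'=\varepsilon_FN^{-1/3}$ this is $O(N^{5/6})$. We apply the first inequality of Eq. (S6), with reference state $\Gamma'_0$, to both $\Gamma$ and $\Gamma_0$. The triangle inequality then gives $\langle\tilde Y^2\rangle=O(N^{11/6})$, uniformly in $T\le T'$. The integrated $V_a$ term in Eq. (S8) becomes $O(N^{1/3})$.

The Gibbs state of $H_0+\lambda_1D$ obeys the same hypothesis. By concavity in $\lambda$, with the average taken in that state,

$$
\Phi(u_1)\ge\Omega_0+\lambda_1\langle D\rangle\ge\Omega_0+M\lambda_1\mathcal D-O(N^{-1/2}N^{11/12}).
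$$

Letting $T\to0$ proves the second line of Eq. (5).

### III. The collective mode

Now set $u=G$ and $\lambda=0$, and define

$$
\bar w^2=2Gm_2,\qquad W^2=\frac{m_4}{m_2}-\bar w^2.
$$

Equations (A5) and (S7) give $\bar w^2=\omega_{\rm pl}^2[1+O(N^{-1/4})]$. They also give $m_2W^2\le8GE_R^2V_a+|r_a|$, so that $W^2\lesssim N^{1/2}$. By Eq. (A3),

$$
\int(\omega^2-\bar w^2)^2\sigma=m_4-2\bar w^2m_2+\bar w^4m_0\le m_2W^2.
$$

We have $d\varphi=\omega^2\sigma/m_2$ and $(\omega^2-\bar w^2)^2\ge\omega^2(\omega-\bar w)^2$. Hence $\int(\omega-\bar w)^2d\varphi\le W^2$. Since $|\bar w-\omega_{\rm pl}|=O(N^{1/4})$, the first part of Eq. (10) follows.

Equations (S1) and (S8) give $\langle C_a^2\rangle=\omega_{\rm pl}/4G+O(N^{1/4})$, which is the second part.

Finally, Jensen's inequality for $d\varphi$ gives $\chi_a(\nu_n)\ge m_2/(\nu_n^2+m_4/m_2)$. Hence

$$
1-2G\chi_a(\nu_n)\le\frac{\nu_n^2+W^2}{\nu_n^2+\bar w^2}.
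$$

The squared integral in Eq. (A2) is at most $\min(\beta^2,4/\nu_n^2)$. Uniformly in $s$ and $t$, we obtain

$$
\lim\mathbb E_P|A(t)-A(s)|^2\lesssim\sum_n\frac1{\nu_n^2+\bar w^2}+\frac{W^2}{\bar w^2}=O(N^{-1/2}).\tag{S10}
$$

### IV. Fermionic correlation functions

#### A. Removing the observed chains

Let $\mathcal C$ consist of the chains on which $O_1,\dots,O_r$ act, together with their mirror images. Let $P$ be the auxiliary-field measure of the model with $\mathcal C$ deleted. It obeys Eq. (S10).

From here on all operators act on the Fock space of $\mathcal C$. We write $K$ for the restriction of $H_0$ and $Z_K=\mathrm{Tr}\,e^{-\beta K}\ge1$. For a given field the full trace factorizes, so

$$
\langle O_r(\tau_r)\cdots O_1(\tau_1)\rangle=\lim\frac{\mathbb E_P\mathrm{Tr}\,[U_A(\beta,\tau_r)O_r\cdots O_1U_A(\tau_1,0)]}{\mathbb E_P\mathrm{Tr}\,U_A(\beta,0)}.\tag{S11}
$$

The slices are chosen to have the $\tau_i$ among their endpoints. Setting $A=0$ gives the ideal-gas correlation function.

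#### B. Dependence on the field

Let $\|\cdot\|_p$ denote Schatten norms. The factors $e^{-i\zeta\cdot C}$ are unitary, so Hölder's inequality [19] gives

$$
\|U_A(t,s)\|_{\beta/(t-s)}\le Z_K^{(t-s)/\beta}.\tag{S12}
$$

Put $B(\tau)=A(\tau)-A(s)$. The $C_a$ commute with one another, so the unitary factors can be collected on the left:

$$
U_A(t,s)=e^{-iB(t)\cdot C}\,\tilde U(t,s).
$$

Here $\tilde U$ is the imaginary-time propagator generated by $K_{B(\tau)}$, where

$$
K_B=e^{iB\cdot C}Ke^{-iB\cdot C}=K-2E_R\,B\cdot X+E_R\sum_j\big(B\cdot f'(\theta_j)\big)^2.
$$

The propagator $\tilde U$ also obeys Eq. (S12), and Duhamel's formula reads

$$
\tilde U(t,s)-e^{-(t-s)K}=-\int_s^t\tilde U(t,\tau)\,(K_{B(\tau)}-K)\,e^{-(\tau-s)K}d\tau.
$$

By the Pauli principle, $n$ atoms in one chain have $\Pi\ge(n^3-n)/12$. We can therefore choose $\Lambda=K+\text{const}\ge1$ such that $\hat N^3+\Pi\lesssim\Lambda$. In the sector $\hat N=n$,

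$$
\|X_a\psi\|\le\sqrt n\,\|\Pi^{1/2}\psi\|+\tfrac n2\|\psi\|\lesssim\|\Lambda^{2/3}\psi\|.
$$

It follows that

$$
\|(K_B-K)\Lambda^{-2/3}\|\lesssim|B|+|B|^2,\qquad\|(e^{-iB\cdot C}-1)\Lambda^{-2/3}\|\lesssim|B|.
$$

Moreover, for $0<\tau\le\beta$,

$$
\|\Lambda^{2/3}e^{-\tau K}\|_{\beta/\tau}\le\|\Lambda^{2/3}e^{-\tau K/2}\|\,\big(\mathrm{Tr}\,e^{-\beta K/2}\big)^{\tau/\beta}\lesssim\tau^{-2/3}.
$$

The constants depend on the number of chains in $\mathcal C$ but not on their positions. Combining these bounds with Hölder's inequality,

$$
\|U_A(t,s)-e^{-(t-s)K}\|_{\beta/(t-s)}\lesssim\frac{|B(t)|}{(t-s)^{2/3}}+\int_s^t\frac{|B(\tau)|+|B(\tau)|^2}{(\tau-s)^{2/3}}\,d\tau.\tag{S13}
$$

By Eq. (S10), the $P$-average of the right side is $O(N^{-1/4})$.

We now replace the propagators in Eq. (S11) by free ones, one at a time. Each step uses Eq. (S13) for one factor and Eq. (S12) for the others. The numerator and denominator each change by $O(N^{-1/4})$, and the free denominator is at least one. This proves Eq. (6).

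With periodic boundary conditions in $y$, at most two chains are their own mirror images. Including them in $\mathcal C$ proves Eq. (6) in that case too.

#### C. Spectral function

The first part of Eq. (7) is Eq. (6) with $O_1=n_{\mathbf k}$. For the second part, note that

$$
\langle c_{\mathbf k}(\tau)c^\dagger_{\mathbf k}\rangle=\int\mathcal A_{\mathbf k}(\omega)\,\frac{e^{-\omega\tau}}{1+e^{-\beta\omega}}\,d\omega
$$

converges to its free value for every $0<\tau<\beta$. The continuity theorem for Laplace transforms, together with $\int\mathcal A_{\mathbf k}\,d\omega=1$, gives weak convergence. Susceptibilities converge as well, by dominated convergence in $\tau$.

### V. Symmetry-breaking fields

Let $\Omega[\eta]$ and $\Omega_0[\eta]$ be the grand potentials of $H+\eta R$ and $H_0+\eta R$. The chain numbers are conserved at $\eta=0$, so $\langle R\rangle=\langle R\rangle_0=0$. Concavity then gives $\Omega[\eta]\le\Omega[0]\le\Omega_0[0]+\delta$. Positivity of the interaction gives $\Omega[2\eta]\ge\Omega_0[2\eta]$. Using concavity once more, for $\eta>0$,

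$$
0\le-\langle R\rangle_\eta\le\frac{\Omega[\eta]-\Omega[2\eta]}{\eta}\le\frac{\Omega_0[0]-\Omega_0[2\eta]+\delta}{\eta}.\tag{S14}
$$

The Hamiltonian $H_0+\eta R$ is quadratic, so Wick's theorem bounds the variance of $R$ by $O(N)$ for all $\eta$. The susceptibility is at most $\beta$ times this variance. Hence $\Omega_0[0]-\Omega_0[2\eta]\lesssim N\eta^2/T$.

At $T=0$ we bound $\Omega_0[2\eta]$ from below by its value at a temperature $T'\propto\eta^{4/5}$. Equation (S9) then gives $\Omega_0[0]-\Omega_0[2\eta]\lesssim N\eta^{6/5}+\sqrt N$.

In both cases we divide Eq. (S14) by $N$ and use $\delta=O(\sqrt N)$. Taking $L\to\infty$ and then $\eta\to0$ proves Eq. (9).
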